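\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda^d}
\newcommand{\vphi}{\varphi}
\newcommand{\dto}{\downarrow}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the high resolution formula\\[2mm]
for quantization with Orlicz norm distortion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}\small
\noindent{\slshape\bfseries Summary.}
Dereich and Vormoor expressed the asymptotic quantization error under an
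Orlicz norm through an allocation problem for point densities. We give a
short, self-contained proof of their theorem under the original
hypotheses. It rests on two averages over translations. Shifting a
periodic codebook at random turns a point density into codebooks, and
treats the singular and the absolutely continuous part of the source
together. Counting points in a moving window turns a codebook into a point
density. The second estimate also gives the limit theorem for the
empirical measures of asymptotically optimal codebooks.
\end{quote}

\section{Introduction}

Let $X$ be a random vector in $\R^d$ with law $\mu$. We fix a norm
$\|\cdot\|$ on $\R^d$ and write $d(x,A)$ for the distance from a point to a
set. To quantize $X$ is to replace it by a nearest element of a
\emph{codebook}, that is, of a finite non-empty set $\cC\subset\R^d$. The
\emph{high resolution problem} asks how small the error $d(X,\cC)$ can be
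made when $\cC$ may have $N$ elements and $N$ is large. A survey of the
subject is given in \cite{GN}.

For errors measured in $L^p$, the answer goes back to Zador \cite{Za} and
to Bucklew and Wise \cite{BW}. The standard reference for a complete proof
is Graf and Luschgy \cite[Theorem 6.2]{GL}; see \cite{BJR} for an approach
by $\Gamma$-convergence and \cite{Ay} for rectifiable measures. Losses that
resemble a power near zero are studied in \cite{DGLP}. Dereich and Vormoor
\cite{DV} solved the problem for Orlicz norms, where the entire loss
function enters the limit. A related planar result, based on the optimality
of hexagons, appears in \cite{BSW}. The purpose of this article is to
simplify the proof in \cite{DV}, which is the only proof of the general
theorem known to us.

We need some notation. Throughout, $\vphi:[0,\infty)\to[0,\infty)$ is
increasing (in the weak sense), left continuous and not identically zero,
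and $\vphi(0+)=0$. It need not be convex. For a random vector $Z$ put
\[
\|Z\|_\vphi=\inf\{t>0:\E\,\vphi(\|Z\|/t)\le1\},
\]
and similarly for non-negative random variables. The \emph{quantization
error} is
\[
\delta(N|X,\vphi)=\inf_{\hat X}\|X-\hat X\|_\vphi
=\inf_{|\cC|\le N}\|d(X,\cC)\|_\vphi ,
\]
where $\hat X$ runs through the random vectors with at most $N$ values. The
two infima agree because nearest points can be selected measurably.

Let $\lam$ be Lebesgue measure and $Q=[0,1]^d$. We write $\mu=\mu_c+\mu_s$
for the Lebesgue decomposition and $h$ for a Borel density of $\mu_c$. The
geometry of the norm enters through the function
\begin{equation}\label{defg}
g(\eta)=\lim_{N\to\infty}\ \inf_{|\cC|\le N}\int_Q
\vphi\bigl((N/\eta)^{1/d}\,d(u,\cC)\bigr)\,du,\qquad\eta>0,
\end{equation}
extended by $g(0)=g(0+)\in[0,\infty]$. The existence of these limits is
part of Theorem~\ref{thg}. A \emph{point density} is an integrable Borel
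function $\xi:\R^d\to[0,\infty)$. With the convention $0\cdot\infty=0$, the
\emph{point allocation problem} is to determine
\[
I=\inf\{\|\xi\|_1:\ \xi\text{ a point density},\ F(\xi)\le1\},
\]
where
\[
\|\xi\|_1=\int\xi\,d\lam,\qquad F(\xi)=\int g(\xi(x))\,d\mu_c(x).
\]

Following \cite[Definition 7.2]{DV}, an increasing function
$\Psi:[0,\infty)\to[0,\infty)$ is said to satisfy \emph{condition} (G) if
\[
\sum_{n=0}^\infty\frac{\vphi(\alpha_n^{-1/d}\,r_{n+1})}{\Psi(r_n)}<\infty
\]
for some decreasing summable sequence of numbers $\alpha_n>0$ and some
increasing sequence of radii $r_n>0$. We shall prove the following
statement, which is \cite[Theorem 1.1]{DV}.

\begin{theo}[Dereich and Vormoor]\label{main}
Let $\E\,\Psi(\|X\|)<\infty$ for some $\Psi$ satisfying {\rm(G)}. Then $I$
is finite and
\[
\lim_{N\to\infty}N^{1/d}\,\delta(N|X,\vphi)=I^{1/d}.
\]
With $\bar g(a)=\inf_{\eta>0}[g(\eta)+a\eta]$, the dual formula
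\begin{equation}\label{dual}
I=\sup_{\kappa>0}\frac1\kappa
\Bigl(\int\bar g\Bigl(\frac{\kappa}{h(x)}\Bigr)\,d\mu_c(x)-1\Bigr)
\end{equation}
holds, and $I>0$ is equivalent to $\mu_c(\R^d)\,\sup\vphi>1$.
\end{theo}

The companion result \cite[Theorem 1.3]{DV} follows with little further
work. For $0<I<\infty$, let $\cM$ be the set of probability measures that
have a Lebesgue density $\bar\xi$ with $F(I\bar\xi)=1$.

\begin{theo}[Dereich and Vormoor]\label{emp}
Let $0<I<\infty$, and let $\cC(N)$ be codebooks with $N$ elements such that
$\limsup_{N}N^{1/d}\|d(X,\cC(N))\|_\vphi\le I^{1/d}$. Then the measures
$\nu_N=\frac1N\sum_{\hat x\in\cC(N)}\delta_{\hat x}$ are tight, and all
their weak limit points belong to $\cM$. For strictly convex $g$, the set
$\cM$ has a single element, to which $\nu_N$ converges weakly.
\end{theo}

In \cite{DV}, the upper bound is assembled from separate constructions for
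absolutely continuous measures, for singular measures and for the tails.
The lower bound passes through vague limits of empirical measures and
dyadic approximation of their densities. Both use an optimal point density,
which is constructed from the one-sided derivatives of $\bar g$. Our proof
of Theorem~\ref{main} differs in three ways.
\begin{itemize}
\item A randomly shifted periodic codebook has the same expected loss at
every point. The upper bound therefore needs no approximation of $h$ and no
separate construction for $\mu_s$. The same estimate shows that $g$ exists
and is convex.
\item The number of points of a single codebook in a moving window is
already an almost admissible point density. The lower bound therefore needs
neither compactness nor differentiation of measures.
\item No optimal codebook or optimal density is needed. The dual formula
comes from a supporting line of a convex function of one variable.
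\end{itemize}

The devices themselves are not new. The random shift is the subtractive
dither of information theory; see Ziv \cite{Zi} and, for periodic
quantizers, Ling and Li \cite{LL}. Averaging a local lower bound over
translates of a window is familiar in the calculus of variations, for
instance from Sandier and Serfaty \cite{SS}. From \cite{DV} we take the
idea of adding a coarse grid in the lower bound, and the nets on concentric
balls which replace Pierce's lemma \cite{Pi}. Our Lemma~\ref{tail} is a
pointwise version of \cite[Lemma 7.1]{DV}. Minimizing under the integral
sign, as in Section~\ref{secV}, is standard convex analysis \cite{Ro}. All
of these steps are proved below. For Theorem~\ref{main} we use only basic
integration theory, including the inner regularity of finite Borel measures
and the continuity of translations in $L^1$, and the fact that a finite
convex function on an open interval is continuous and has supporting lines.

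Section~\ref{secg} contains the random shift and the properties of $g$. We
pass from densities to codebooks in Section~\ref{secup}, and back in
Section~\ref{seclow}. Section~\ref{secV} deals with the allocation problem,
and the two theorems are deduced in Section~\ref{secend}.

We denote by $B_r$ the closed ball of radius $r$ about the origin and by
$c$ the diameter of $Q$, both with respect to $\|\cdot\|$. For a codebook
$\cC$ and a scale $t>0$ we abbreviate
\[
D_t(\cC)=\int\vphi\bigl(d(x,\cC)/t\bigr)\,d\mu(x),\qquad
U_t(\cC)=\int_Q\vphi\bigl(d(u,\cC)/t\bigr)\,du .
\]

\section{Estimates for the uniform distribution}\label{secg}

Everything we need to know about $g$ is collected in one statement.

\begin{theo}\label{thg}
For each $\eta>0$ the limit \eqref{defg} exists, and
\begin{equation}\label{ginf}
g(\eta)=\inf\{U_\tau(\cP):\ \tau>0,\ \cP\text{ a codebook},\
\tau^d|\cP|\le\eta\}.
\end{equation}
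On $(0,\infty)$ the function $g$ is finite, decreasing and convex, hence
continuous. Furthermore,
\begin{equation}\label{gbound}
g(\eta)\le\vphi(c\,\eta^{-1/d}),\qquad
\lim_{\eta\to\infty}g(\eta)=0,\qquad g(0)=\sup\vphi .
\end{equation}
\end{theo}

The proof is based on the next proposition, which transfers a codebook for
the cube to an arbitrary measure on a compact set.

\begin{propo}\label{shift}
Let $m$ be a finite Borel measure, $K\subset\R^d$ a non-empty compact set,
$\cP$ a codebook and $\tau>0$. There are codebooks $\cC_t$, $t>0$, with
\[
\limsup_{t\dto0}t^d|\cC_t|\le\tau^d|\cP|\,\lam(K),\qquad
\int_K\vphi\bigl(d(x,\cC_t)/t\bigr)\,dm(x)\le U_\tau(\cP)\,m(K).
\]
\end{propo}

\begin{proof}
Put $s=t/\tau$. For $v\in Q$, tile $\R^d$ by the cubes $s(v+z+[0,1)^d)$,
$z\in\Z^d$. Let $\cC_t^v$ be the union of the sets $s(v+z+\cP)$ over those
$z$ whose cube meets $K$. These cubes are disjoint subsets of $K+B_{cs}$ of
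volume $s^d$. Hence, for every $v$,
\[
t^d|\cC_t^v|\le\tau^d|\cP|\,\lam(K+B_{cs}),
\]
and $\lam(K+B_{cs})\to\lam(K)$ as $t\dto0$ because $K$ is compact.

Let $u(x,v)\in[0,1)^d$ be the coordinatewise fractional part of $x/s-v$.
For $x\in K$ we have $d(x,\cC_t^v)\le s\,d(u(x,v),\cP)$, so that
\[
\int_K\vphi\bigl(d(x,\cC^v_t)/t\bigr)\,dm(x)
\le\int_K\vphi\bigl(d(u(x,v),\cP)/\tau\bigr)\,dm(x).
\]
If $v$ is uniformly distributed on $Q$, then so is $u(x,v)$, for every $x$.
By Fubini's theorem the right hand side has mean $U_\tau(\cP)\,m(K)$. Take
$\cC_t=\cC_t^v$ for a $v$ at which it does not exceed its mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thg}]
Let $\gamma(\eta)$ be the infimum in \eqref{ginf} with the strict
constraint $\tau^d|\cP|<\eta$. The function $\gamma$ is decreasing, and it
is finite since $U_\tau(\{0\})\le\vphi(c/\tau)$.

Let $\eta=\theta\eta_1+(1-\theta)\eta_2$ with $0<\theta<1$, and let
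$\tau_i^d|\cP_i|<\eta_i$ for $i=1,2$. Cut $Q$ into closed boxes $K_1,K_2$
of volumes $\theta$ and $1-\theta$. Apply Proposition~\ref{shift} to $K_i$,
$\cP_i$, $\tau_i$, with $m$ the Lebesgue measure on $Q$. For small $t$, the
union $\cC_t$ of the two codebooks satisfies
\[
t^d|\cC_t|<\eta,\qquad
U_t(\cC_t)\le\theta\,U_{\tau_1}(\cP_1)+(1-\theta)\,U_{\tau_2}(\cP_2).
\]
Thus $\gamma$ is convex and therefore continuous. By continuity,
$\gamma(\eta)$ is also the infimum under the constraint
$\tau^d|\cP|\le\eta$.

The $N$th term in \eqref{defg} is the infimum of $U_t(\cC)$ subject to
$t^d|\cC|\le\eta$, at the particular scale $t=(\eta/N)^{1/d}$. It is
therefore at least $\gamma(\eta)$. Conversely, if $\tau^d|\cP|<\eta$,
Proposition~\ref{shift} with $K=Q$ shows that it is at most $U_\tau(\cP)$
for large $N$. So the limit exists and $g=\gamma$.

Taking $\cP=\{0\}$ and $\tau=\eta^{1/d}$ in \eqref{ginf} gives the first
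two claims in \eqref{gbound}, and $g(0)\le\sup\vphi$. If
$\tau^d|\cP|\le\eta$ and $a>0$, the set $\cP+B_{a\tau}$ has volume at most
$\eta\,\lam(B_a)$. Hence $g(\eta)\ge(1-\eta\,\lam(B_a))\,\vphi(a)$. Letting
$\eta\dto0$ and then $a\to\infty$ yields $g(0)\ge\sup\vphi$.
\end{proof}

\section{The upper bound}\label{secup}

The hypothesis of Theorem~\ref{main} is assumed in
Sections~\ref{secup}--\ref{secV}, except in Proposition~\ref{window}. It
is used only through the following lemma, which says that an integrable
bound on the loss can be obtained with arbitrarily few points.

\begin{lemma}\label{tail}
For every $\eps>0$ there are a $\mu$-integrable Borel function $H$, a
strictly positive point density $\xi_0$ and codebooks $\cN_t$, $t>0$, such
that
\[
\|\xi_0\|_1\le\eps,\qquad\limsup_{t\dto0}t^d|\cN_t|\le\eps,
\]
and, for all $x\in\R^d$ and $t>0$,
\[
g(\xi_0(x))\le H(x),\qquad\vphi\bigl(d(x,\cN_t)/t\bigr)\le H(x).
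\]
\end{lemma}

\begin{proof}
Take $(\alpha_n)$ and $(r_n)$ from (G) and put
$\ell_n=\alpha_n^{-1/d}r_{n+1}$. Since $\ell_n\to\infty$ and $\vphi\ne0$,
condition (G) forces $\Psi(r_n)\to\infty$, and so $r_n\to\infty$. Thus the
sets $A_0=B_{r_1}$ and $A_n=B_{r_{n+1}}\setminus B_{r_n}$, $n\ge1$,
partition $\R^d$. Markov's inequality gives
$\mu(A_n)\le\E\Psi(\|X\|)/\Psi(r_n)$ for large $n$. Consequently,
\[
\sum_n\vphi(\ell_n)\,\mu(A_n)<\infty\qquad\text{and}\qquad
\sigma:=\sum_n(r_{n+1}/\ell_n)^d<\infty .
\]
By enlarging finitely many of the $\ell_n$ we keep the first sum finite and
make $\sigma$ so small that $3^d\sigma\le\eps$ and
$c^d\lam(B_1)\,\sigma\le\eps$.

On $A_n$ set $H=\vphi(\ell_n)$ and $\xi_0=(c/\ell_n)^d$. Then $H$ is
$\mu$-integrable, $\|\xi_0\|_1\le c^d\lam(B_1)\,\sigma$, and
$g(\xi_0)\le H$ by \eqref{gbound}.

For each $n$ with $t\ell_n<r_{n+1}$, choose a maximal subset of
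$B_{r_{n+1}}$ whose points have mutual distances greater than $t\ell_n$. A
comparison of volumes shows that it has at most $(3r_{n+1}/(t\ell_n))^d$
elements. Let $\cN_t$ consist of all these points and the origin. Then
$t^d|\cN_t|\le t^d+3^d\sigma$. Moreover, $d(x,\cN_t)\le t\ell_n$ on $A_n$:
by maximality if $t\ell_n<r_{n+1}$, and because $0\in\cN_t$ otherwise.
\end{proof}

\begin{propo}\label{upper}
Let $\xi$ be a point density with $\|\xi\|_1<a$ and $F(\xi)<1$. For every
sufficiently small $t>0$ there is a codebook $\cC$ with $t^d|\cC|\le a$ and
$D_t(\cC)\le1$.
\end{propo}

\begin{proof}
Fix $\eps>0$ and take $H$, $\xi_0$, $\cN_t$ from Lemma~\ref{tail}. Let $S$
be a Borel set of Lebesgue measure zero that carries $\mu_s$. Outside $S$,
define $\zeta$ by rounding $\xi+\xi_0$ up to an integer power of $1+\eps$.
On $S$, let $\zeta$ be a positive constant so large that $g(\zeta)\le\eps$.
Then $\zeta$ has countably many values, all positive, and
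\[
\|\zeta\|_1\le(1+\eps)(\|\xi\|_1+\eps),\qquad
\int g(\zeta)\,d\mu\le F(\xi)+\eps .
\]
The finite measure $H\,d\mu$ is inner regular. Hence there are finitely
many distinct values $\eta_j$ and non-empty compact sets
$K_j\subset\{\zeta=\eta_j\}$ such that the integral of $H\,d\mu$ over the
complement of $\bigcup_jK_j$ is at most $\eps$.

By \eqref{ginf}, choose $\cP_j$ and $\tau_j$ with
$\tau_j^d|\cP_j|\le\eta_j$ and $U_{\tau_j}(\cP_j)\le g(\eta_j)+\eps$. Apply
Proposition~\ref{shift} to $K_j$, $\cP_j$, $\tau_j$ with $m=\mu$, and let
$\cC_t$ be the union of $\cN_t$ and the resulting codebooks. Using $\cN_t$
outside $\bigcup_jK_j$, we get
\begin{align*}
\limsup_{t\dto0}t^d|\cC_t|&\le\sum_j\eta_j\,\lam(K_j)+\eps
\le\|\zeta\|_1+\eps,\\
D_t(\cC_t)&\le\sum_j(g(\eta_j)+\eps)\,\mu(K_j)+\eps\le F(\xi)+3\eps .
\end{align*}
For small $\eps$ the right hand sides are less than $a$ and $1$,
respectively.
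\end{proof}

\section{The lower bound}\label{seclow}

We now associate a point density with a given codebook. Put
\[
\omega(s)=\sup_{u\in Q}\int|h(y-su)-h(y)|\,dy .
\]
Since translations are continuous in $L^1$, we have $\omega(s)\to0$ as
$s\dto0$. The first estimate holds for every $\mu$. In it, $F$ is applied
to a function that is not Lebesgue integrable; its definition is unchanged.

\begin{propo}\label{window}
Let $\beta,s>0$ and $0<t\le\beta^{1/d}s$, and put $L=2c\,\beta^{-1/d}$ and
$W=sQ+B_{Lt}$. For any codebook $\cC$, the point density
\[
\xi(x)=(t/s)^d\,|\cC\cap(x+W)|
\]
satisfies
\[
\|\xi\|_1=t^d|\cC|\,\lam(Q+B_{Lt/s}),\qquad
F(\xi+\beta)\le D_t(\cC)+\vphi(L)\,\omega(s).
\]
\end{propo}

\begin{proof}
Each point of $\cC$ contributes $(t/s)^d\lam(W)$ to $\|\xi\|_1$, which
gives the identity.

Let $k=\lfloor\beta^{1/d}s/t\rfloor$, so that $k\ge\frac12\beta^{1/d}s/t$.
Fix $x$ and cut $x+sQ$ into $k^d$ congruent cubes. Let $\cC_x$ consist of
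their centres and the points of $\cC\cap(x+W)$. Then
$(t/s)^d|\cC_x|\le\xi(x)+\beta$. A point $y\in x+sQ$ is within distance
$cs/k\le Lt$ of a centre, and all points of $\cC$ within distance $Lt$ of
$y$ lie in $x+W$. Hence $d(y,\cC_x)\le\min\{d(y,\cC),Lt\}$. Now
\eqref{ginf}, with $\cP=(\cC_x-x)/s$ and $\tau=t/s$, gives
\[
g(\xi(x)+\beta)\le\int_Qf(x+su)\,du,\qquad\text{where }
f(y)=\vphi\bigl(\min\{d(y,\cC)/t,\,L\}\bigr).
\]
Multiply by $h(x)$ and integrate. Since $0\le f\le\vphi(L)$,
\[
F(\xi+\beta)\le\int_Q\int f(y)\,h(y-su)\,dy\,du
\le\int f\,d\mu_c+\vphi(L)\,\omega(s).
\]
The last integral is at most $D_t(\cC)$.
\end{proof}

The constant $\beta$ can be replaced by the integrable function of
Lemma~\ref{tail}. This gives a converse to Proposition~\ref{upper}.

\begin{propo}\label{lower}
Suppose that for arbitrarily small $t>0$ there is a codebook $\cC$ with
$t^d|\cC|\le a$ and $D_t(\cC)\le1$. Then for every $\eps>0$ there is a point
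density $\zeta$ with $\|\zeta\|_1\le a+2\eps$ and $F(\zeta)\le1+2\eps$.
\end{propo}

\begin{proof}
Take $H$ and $\xi_0$ from Lemma~\ref{tail}. As $\xi_0>0$, there is a
$\beta>0$ with $\int_{\{\xi_0<\beta\}}H\,d\mu\le\eps$. This fixes
$L=2c\beta^{-1/d}$. Next choose $s$ with $\vphi(L)\,\omega(s)\le\eps$.
Finally choose $t$ and $\cC$ as in the assumption, with
$t\le\beta^{1/d}s$ and $a\,\lam(Q+B_{Lt/s})\le a+\eps$.

The density $\xi$ of Proposition~\ref{window} then has
$\|\xi\|_1\le a+\eps$ and $F(\xi+\beta)\le1+\eps$. Since $g$ is decreasing,
\[
g(\xi+\xi_0)\le g(\xi+\beta)+H\,1_{\{\xi_0<\beta\}},
\]
and $\zeta=\xi+\xi_0$ has the required properties.
\end{proof}

\section{The value of the point allocation problem}\label{secV}

We let the constraint in the allocation problem vary. For $b>0$ put
\[
V(b)=\inf\{\|\xi\|_1:\ \xi\text{ a point density},\ F(\xi)\le b\},
\]
so that $I=V(1)$.

\begin{theo}\label{thV}
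\begin{enumerate}
\item The function $V$ is finite, convex and continuous on $(0,\infty)$,
and it tends to zero at infinity.
\item The dual formula \eqref{dual} holds.
\item One has $I=0$ precisely when $\mu_c(\R^d)\,\sup\vphi\le1$.
\end{enumerate}
\end{theo}

\begin{proof}
1. Take $H$ and $\xi_0$ from Lemma~\ref{tail}. By dominated convergence,
$F(M\xi_0)\to0$ as $M\to\infty$, so $V$ is finite. It is convex because $g$
is, and hence continuous. Also $V(b)\le\eps$ for $b>\int H\,d\mu$, and
$\eps$ is arbitrary.

2. Let $\Lambda(\kappa)=\int\bar g(\kappa/h)\,d\mu_c$. Where $h>0$, every
point density satisfies $\bar g(\kappa/h)\le g(\xi)+\kappa\xi/h$.
Integration gives
\begin{equation}\label{weak}
\Lambda(\kappa)\le F(\xi)+\kappa\|\xi\|_1 ,
\end{equation}
and so $\Lambda(\kappa)\le1+\kappa I$. This is the inequality ``$\ge$'' in
\eqref{dual}. If $I=0$, equality follows from $\Lambda\ge0$ on letting
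$\kappa\to\infty$.

Now let $I>0$. Since $V$ tends to zero, a supporting line of $V$ at $b=1$
has negative slope, say $-1/\kappa$. For any point density $\xi$ and any
$b>F(\xi)$ we have $\|\xi\|_1\ge V(b)\ge I-(b-1)/\kappa$. Therefore
\begin{equation}\label{strong}
1+\kappa I\le F(\xi)+\kappa\|\xi\|_1 .
\end{equation}
Fix $\eps>0$ and enumerate the positive rationals. If $h(x)>0$, let
$\xi(x)$ be the first of them, $\eta$, for which
\[
g(\eta)+\eta\kappa/h(x)<\bar g(\kappa/h(x))+\eps ;
\]
it exists because $g$ is continuous. If $h(x)=0$, let $\xi(x)=0$. Then
$\xi$ is Borel and $F(\xi)+\kappa\|\xi\|_1\le\Lambda(\kappa)+\eps<\infty$.
So $\xi$ is a point density, and \eqref{strong} yields
$1+\kappa I\le\Lambda(\kappa)+\eps$. As $\eps$ is arbitrary, \eqref{dual}
follows.

3. By \eqref{gbound}, $F(0)=\mu_c(\R^d)\sup\vphi$. If $F(0)\le1$, then
$I=0$. If $I=0$, there are point densities $\xi_n$ with $F(\xi_n)\le1$ and
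$\|\xi_n\|_1\to0$. A subsequence tends to zero almost everywhere, and
Fatou's lemma gives $F(0)\le1$.
\end{proof}

\section{Proofs of the main results}\label{secend}

We use the implications
\begin{equation}\label{impl}
\|d(X,\cC)\|_\vphi<t\quad\Longrightarrow\quad D_t(\cC)\le1
\quad\Longrightarrow\quad\|d(X,\cC)\|_\vphi\le t ,
\end{equation}
which are immediate from the definition of $\|\cdot\|_\vphi$.

\begin{proof}[Proof of Theorem \ref{main}]
In view of Theorem~\ref{thV}, only the limit remains to be established. For
$a>0$ put $t_N=(a/N)^{1/d}$. Then $|\cC|\le N$ means the same as
$t_N^d|\cC|\le a$.

Let $a>I$. By continuity, $V(b)<a$ for some $b<1$, so there is a point
density with $\|\xi\|_1<a$ and $F(\xi)<1$. Proposition~\ref{upper} and
\eqref{impl} give $\delta(N|X,\vphi)\le t_N$ for all large $N$.

Let $0<a<I$, and suppose that $\delta(N|X,\vphi)<t_N$ for arbitrarily large
$N$. By \eqref{impl} and Proposition~\ref{lower}, $V(1+2\eps)\le a+2\eps$
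for all $\eps>0$. By continuity $I\le a$, a contradiction. Hence
$\delta(N|X,\vphi)\ge t_N$ for all large $N$.

Together, the two cases show that $N^{1/d}\,\delta(N|X,\vphi)\to I^{1/d}$.
\end{proof}

\begin{remark}
The left continuity of $\vphi$ has not been used.
\end{remark}

Theorem~\ref{emp} requires no moment condition. Its proof uses
Theorem~\ref{thg}, Proposition~\ref{window} and Lebesgue's differentiation
theorem in the following form \cite[Theorem 3.22]{Fo}: if $\nu$ is a finite
Borel measure whose absolutely continuous part has density $\bar\xi$, then
$s^{-d}\nu(x+sQ)\to\bar\xi(x)$ as $s\dto0$, for almost all $x$.

\begin{proof}[Proof of Theorem \ref{emp}]
By \eqref{impl} there are scales $t_N$ with $Nt_N^d\to I$ and
$D_{t_N}(\cC(N))\le1$ for large $N$. Let $\nu$ be the vague limit of a
subsequence of $(\nu_N)$, and let $\bar\xi$ be the density of its
absolutely continuous part. Fix $\beta,s>0$ and let $\xi_N$ be the density
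that Proposition~\ref{window} assigns to $\cC(N)$ and $t_N$. The windows
shrink to the compact set $sQ$. Hence, along the subsequence,
$\limsup\xi_N(x)\le Is^{-d}\nu(x+sQ)$ for every $x$, and Fatou's lemma
gives
\[
\int g\bigl(Is^{-d}\nu(x+sQ)+\beta\bigr)\,d\mu_c(x)
\le1+\vphi(L)\,\omega(s).
\]
Letting first $s\dto0$ and then $\beta\dto0$, and using Fatou's lemma each
time, we obtain $F(I\bar\xi)\le1$. The definition of $I$ now forces
$\|\bar\xi\|_1\ge1$. Since $\nu(\R^d)\le1$, the measure $\nu$ is a
probability measure with density $\bar\xi$, and $I\bar\xi$ is a minimizer
of the allocation problem. In particular, every vague limit point has mass
one, so $(\nu_N)$ is tight.

Every minimizer $\xi$ has $F(\xi)=1$. Indeed, choose $a>0$ such that
$A=\{\xi\ge2a\}$ has positive Lebesgue measure. By dominated convergence,
$F(\xi-\theta1_A)\to F(\xi)$ as $\theta\dto0$, so $F(\xi)<1$ would
contradict minimality. Thus $\nu\in\cM$.

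Finally, let $g$ be strictly convex. The mean of two minimizers is a
minimizer, so $F$ equals one at all three, and the two must agree
$\mu_c$-almost everywhere. Both vanish almost everywhere on $\{h=0\}$, so
they agree $\lam$-almost everywhere. Hence $\cM=\{\nu\}$, and the whole
sequence converges weakly to $\nu$.
\end{proof}

\end{document}
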